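\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Smooth Whitney and Lusin for Generic Distributions]{Smooth Whitney Extension and Lusin Approximation for Horizontal Curves in Generic Sub-Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53C17, 58C25, 93B05}
\keywords{Whitney extension theorem; Lusin approximation; Goh condition}

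\begin{document}

\begin{abstract}
For an open and dense set of distributions of any rank $k\ge3$, on a manifold of any dimension, we show that every formally horizontal $C^\infty$ jet on a compact subset of the line extends to a smooth horizontal curve. For the same distributions we characterize the horizontal curves which admit smooth Lusin approximations. In rank two and dimension at least four the extension theorem always fails, yet a smooth Lusin theorem holds generically. It holds in particular in the Engel and Cartan groups.
\end{abstract}

\maketitle

\section{Introduction}

Whitney \cite{W} showed that a sequence of functions on a compact set is the sequence of derivatives of a $C^\infty$ function exactly when its terms are compatible with Taylor's formula. A standard consequence is that a function which is approximately differentiable of every order almost everywhere agrees with a smooth function off a set of small measure. Both statements have natural analogues for curves which must be tangent to a distribution $D\subset TM$. Such curves are called horizontal. The new difficulty is that a horizontal extension has to reach a prescribed point at the end of each complementary interval, and there are curves whose endpoints cannot be moved freely \cite{BH}.

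The $C^1$ theory has been developed in considerable generality. Zimmerman \cite{Z} treated the Heisenberg groups, Juillet and Sigalotti \cite{JS} characterized the Carnot groups with the $C^1$ extension property, and Sacchelli and Sigalotti \cite{SS} gave sufficient conditions on sub-Riemannian manifolds. Lusin approximation by $C^1$ horizontal curves fails in the Engel group \cite{Sp}, and there is a Lipschitz curve in a Carnot group which is purely unrectifiable by $C^1$ horizontal curves \cite{SZ2}.

Much less is known in higher regularity. There are $C^m$ and $C^{m,\omega}$ theorems in the Heisenberg group \cite{PSZ1,CPS,SZ1} and a $C^m$ extension theorem in free Carnot groups of step two \cite{Sh}. The closest result to ours is due to Pinamonti, Speight and Zimmerman \cite{PSZ2}, who proved $C^\infty$ extension and approximation theorems in the first Heisenberg group. These proofs use explicit formulas for the area swept out by a curve. We know of no earlier $C^\infty$ result in step greater than two or outside the class of groups. Here we decide whether the $C^\infty$ extension theorem holds for a generic distribution, in every rank and every dimension $n\ge4$.

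The first result (Theorem \ref{t-whitney}) is an extension theorem for a class of distributions that we call flexible. Roughly, these have no singular curves satisfying both the Goh condition and the generalized Legendre condition to high order. The only hypothesis on the jet is the obviously necessary one: it must satisfy the horizontality equations and all their derivatives. The velocity may vanish and the step is arbitrary. All distributions of step two are flexible. In particular the area--velocity inequalities in the $C^\infty$ theorem of \cite{PSZ2} follow from its other hypotheses.

The second result (Theorem \ref{t-generic}) says that the extension property holds on an open and dense set of distributions when the rank is at least three, and for no bracket generating distribution when the rank is two and $n\ge4$. The negative half comes from a partial converse to the first result (Proposition \ref{p-obstruction}): extension fails as soon as some singular curve satisfies the Goh condition and the strict Legendre condition. For non-generic distributions we do not decide the borderline case of a degenerate Legendre form.

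The third result (Theorem \ref{t-lusin}) shows that, for a flexible distribution, a horizontal curve has smooth horizontal Lusin approximations if and only if it is approximately differentiable of every order almost everywhere.

The fourth result (Theorem \ref{t-rank2}) concerns rank two, where Lusin approximation cannot be deduced from the extension property. We show that for a generic rank two distribution, and for every one of step at most three, a $C^1$ horizontal curve with Taylor expansions of all orders almost everywhere still has smooth horizontal Lusin approximations.

The method rests on the fact that the error to be corrected on an interval of length $\ell$ is smaller than every power of $\ell$. It therefore suffices to show that the endpoint map is open in each $C^m$ norm at some H\"older rate, however poor. To pass from each fixed $m$ to $C^\infty$ we let $m$ grow as the intervals shrink, as in \cite{PSZ2}. The Goh and Legendre conditions enter the study of the endpoint map through \cite{AS}, and they were applied to $C^1$ extension in \cite{JS,SS}. Combining short control variations by Brouwer's theorem is classical \cite{Su}, and the role of controls small in higher norms is studied in \cite{BM}. Our genericity argument is a finite jet version of those in \cite{AG,CJT}. The one-sided inequalities near singular curves that we use are of the kind found in \cite{BH,AS,LS}.

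Section \ref{s-prelim} fixes notation and reduces extension to a problem on short intervals. Section \ref{s-whitney} proves the extension theorem and Section \ref{s-generic} treats generic distributions. The two Lusin theorems occupy Sections \ref{s-lusin} and \ref{s-rank2}.

\section{Preliminaries}\label{s-prelim}

\subsection{Notation}

Throughout, $M$ is a connected smooth $n$-manifold without boundary and $D\subset TM$ is a smooth distribution of rank $k$, with $2\le k<n$. Let $\D^1$ be the module of local sections of $D$ and put $\D^{j+1}=\D^j+[\D^1,\D^j]$. An absolutely continuous curve is \emph{horizontal} if its velocity lies in $D$ almost everywhere. Smooth means $C^\infty$. Norms are taken in charts or in a fixed embedding of $M$ in a Euclidean space.

A \emph{gap} of a compact set $K\subset\R$ is the closure $J=[a,b]$ of a bounded component of $\R\setminus K$, and $\ell=b-a$ denotes its length. A quantity depending on $J$ is \emph{negligible} if it is $O(\ell^R)$ for every $R$ as $\ell\to0$. Constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ never depend on $J$. A function is \emph{flat} at a point if all its derivatives, including the zeroth, vanish there.

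\begin{definition}
A smooth curve $\gamma$ in $M$ is \emph{formally horizontal} on $K$ if $\theta(\gamma')$ is flat at each point of $K$, for every $1$-form $\theta$ annihilating $D$. A \emph{horizontal extension} of $(\gamma,K)$ is a smooth horizontal curve $\Gamma\colon\R\to M$ with the same infinite jet as $\gamma$ at each point of $K$. We say that $D$ has the \emph{smooth Whitney property} if such an extension exists whenever $K$ is compact and $\gamma\colon\R\to M$ is formally horizontal on $K$.
\end{definition}

Formal horizontality depends only on the jets of $\gamma$ on $K$. By \cite{W}, every Whitney field of class $C^\infty$ with values in $\R^n$ is the jet of a smooth curve, so nothing is lost by starting from $\gamma$.

\subsection{Controls and Covectors}

In a chart let $X_1,\dots,X_k$ be a frame of $D$. After shrinking the chart we regard the $X_i$ as compactly supported fields on $\R^n$. Write $X_c=\sum c_iX_i$ for $c\in\R^k$. A smooth \emph{control} $v(t)\in\R^k$ determines a flow $P_t$ of $X_{v(t)}$, with $P_0=\mathrm{id}$, and a trajectory $\xi(t)=P_t(q)$. For $\lambda\in T_q^*M$ put $\lambda(t)=\lambda\circ DP_t(q)^{-1}$ and $h_Z(t)=\la\lambda(t),Z(\xi(t))\ra$. Then
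\begin{equation}\label{e-ham}
h_Z'(t)=\la\lambda(t),[X_{v(t)},Z](\xi(t))\ra .
\end{equation}
We write $\mathcal Z$ for the finite set of fields $X_i$ and $[X_i,X_j]$.

If $\gamma$ is formally horizontal on $K$, orthogonal projection gives
\begin{equation}\label{e-control}
\gamma'=X_v(\gamma)+\beta,\qquad v,\beta\text{ smooth},\quad\beta\text{ flat on }K.
\end{equation}
A trajectory which passes through $\gamma(a)$ at a time $a\in K$, and whose control equals $v$ near $a$, has the same jet as $\gamma$ at $a$.

\begin{definition}\label{d-flex}
For $X\in\D^1$ with $X(q)\ne0$, let
\[
\Lambda_N(X,q)=\{\lambda\in T_q^*M:\la\lambda,(\ad X)^jZ(q)\ra=0\text{ for }Z\in\D^2,\ 0\le j\le N\}.
\]
The \emph{Legendre form} of $\lambda\in\Lambda_N(X,q)$ is $Y\mapsto\la\lambda,[Y,[Y,X]](q)\ra$, for $Y\in\D^1$. It depends only on $X(q)$ and $Y(q)$, because $\lambda$ annihilates $\D^2$ at $q$. Condition $(F_N)$ holds at $q$ if, for every such $X$, the Legendre form of every nonzero $\lambda\in\Lambda_N(X,q)$ takes both signs.

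We call $D$ \emph{flexible} if for each $q_0\in M$ there is $N$ such that one of the following holds:
\begin{enumerate}
\item[(a)] $(F_N)$ holds at $q_0$ for all distributions whose $(N+2)$-jet at $q_0$ is close to that of $D$;
\item[(b)] $D$ is real analytic in a chart about $q_0$ and $(F_N)$ holds near $q_0$.
\end{enumerate}
\end{definition}

If $\D^2$ spans $TM$, then (a) holds with $N=0$. A flexible distribution is bracket generating, since a covector annihilating all brackets at $q$ would violate $(F_N)$.

\begin{lemma}\label{l-lift}
Suppose $v(0)\ne0$ and let $X\in\D^1$ have $\xi$ as an integral curve near $t=0$. Then $\lambda\in\Lambda_N(X,q)$ if and only if $h_Z(t)=O(t^{N+1})$ for all $Z\in\mathcal Z$. In that case $h_Z^{(j)}(0)=\la\lambda,(\ad X)^jZ(q)\ra$ for every vector field $Z$ and every $j\le N$.
\end{lemma}

\begin{proof}
Write $X=\sum a_iX_i$, so that $a_i(\xi(t))=v_i(t)$. Let $\mu(t)$ be the transport of $\lambda$ by the flow of $X$. The $j$th derivative of $\la\mu(t),Z(\xi(t))\ra$ at $0$ is $\la\lambda,(\ad X)^jZ(q)\ra$. The linear equations solved by $\mu$ and $\lambda$ differ by the term $\sum\la\,\cdot\,,X_i\ra\,da_i$. So if the pairings of either covector with the $X_i$ are $O(t^{N+1})$, then $\mu(t)-\lambda(t)=O(t^{N+2})$. Both claims follow.
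\end{proof}

By \eqref{e-ham}, the numbers $h_Z^{(j)}(0)$ with $Z\in\mathcal Z$ and $j\le N$ are polynomials in $\lambda$, in $v(0),\dots,v^{(N-1)}(0)$, and in the $(N+1)$-jet of the frame at $q$. Thus $(F_N)$ is a semialgebraic condition on $(N+2)$-jets. The lemma also shows that $\Lambda_N(X,q)$ is unchanged when $\xi$ is reparametrized.

\subsection{Rank Two}\label{s-adapted}

Let $k=2$. Given a nonvanishing section $Y$ of $D$, there are \emph{adapted coordinates} $(t,x,y)\in\R\times\R\times\R^{n-2}$ in which $Y=\partial_x$ and $D$ is spanned by $\partial_x$ and $\partial_t+f(t,x,y)\cdot\partial_y$. To find them, straighten $Y$ and normalize a second section. A graph $(t,x(t),y(t))$ is horizontal if and only if $y'=f(t,x,y)$.

Along a smooth horizontal graph take $X=\partial_t+f\cdot\partial_y+x'(t)\partial_x$, and let the row vector $p(t)$ solve the \emph{adjoint equation} $p'=-pf_y$. We have $[\partial_x,X]=f_x\cdot\partial_y$ and $[\partial_x,[\partial_x,X]]=f_{xx}\cdot\partial_y$. By \eqref{e-ham} and Lemma \ref{l-lift}, at time $a$ the space $\Lambda_N$ consists of the covectors $p(a)(dy-f\,dt)$ for which $pf_x=O((t-a)^{N+1})$. The value of the Legendre form at $\partial_x$ is $pf_{xx}$.

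Near a point where $pf_x=0$ and $pf_{xx}\ne0$, the equation $pf_x=0$ defines $x=\chi(t,y,p)$. The solutions of
\begin{equation}\label{e-extremal}
y'=f(t,x,y),\qquad p'=-pf_y(t,x,y),\qquad x=\chi(t,y,p)
\end{equation}
are called \emph{extremals}. Along them the transported covector annihilates $\D^2$.

\begin{definition}
A rank two distribution is \emph{nondegenerate} if there is $N$ such that, for all $q$ and all $X\in\D^1$ with $X(q)\ne0$,
\begin{enumerate}
\item $\dim\Lambda_N(X,q)\le1$, and
\item no nonzero covector annihilates $(\ad X)^jZ(q)$ for all $Z\in\D^3$ and $j\le N$.
\end{enumerate}
\end{definition}

By (2), a nondegenerate distribution is bracket generating. If $\D^3$ spans $TM$, then $D$ is nondegenerate with $N=1$. Indeed (2) is clear, and $\lambda\in\Lambda_1$ is determined by its value on $[Y,[Y,X]]$, where $X,Y$ is a frame. This includes the Engel and Cartan groups.

\subsection{Filling Gaps}

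A \emph{filling} of a gap $J$ is a smooth horizontal curve $\Gamma_J\colon J\to M$ with the same jets as $\gamma$ at both endpoints. Part (b) below is a form of the diagonal argument in \cite{PSZ2}.

\begin{lemma}\label{l-glue}
Let $D$ be bracket generating.
\begin{enumerate}
\item[(a)] Any two formally horizontal jets at times $a<b$ are the endpoint jets of a smooth horizontal curve on $[a,b]$.
\item[(b)] Let $\gamma$ be formally horizontal on a compact set $K$. Suppose that, for each $m$, all but finitely many gaps have a filling with $\|\Gamma_J-\gamma\|_{C^m(J)}\le1$. Then $(\gamma,K)$ has a horizontal extension.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Near each endpoint follow the control in \eqref{e-control}, cut off so that the curve comes to rest. By the Chow--Rashevskii theorem, the two resting points are joined by finitely many integral arcs of sections of $D$. Traverse these arcs smoothly, pausing between them.

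(b) On each gap choose a filling satisfying the estimate for the largest possible $m\le1/\ell$, or any filling if there is no such $m$. Continue horizontally over the two unbounded components as in (a), and put $\Gamma=\gamma$ on $K$. Let $g_j=(\Gamma-\gamma)^{(j)}$ off $K$ and $g_j=0$ on $K$. Each $g_j$ is bounded near $K$, and $\Gamma-\gamma$ is flat at the endpoints of each component. Taylor's formula therefore gives $|g_j(t)|\lesssim\dist(t,K)^2$ near $K$. Hence $g_j$ is differentiable on $K$ with derivative $0$, and $g_j'=g_{j+1}$ everywhere. So $\Gamma$ is smooth and has the jets of $\gamma$ on $K$. In particular it is horizontal there too.
\end{proof}

\section{A Smooth Whitney Extension Theorem}\label{s-whitney}

This section contains the proof of the first result, Theorem \ref{t-whitney}. Let $D$ be flexible. Fix $q_0$, the corresponding $N$, and a chart and frame about $q_0$, analytic in case (b). We consider smooth controls on $[0,1]$ satisfying
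\begin{equation}\label{e-bounds}
\|v\|_{C^j[0,1]}\le A_j\quad\text{for all }j.
\end{equation}
Constants may depend on the chart, the frame, the sequence $(A_j)$ and the orders of differentiation involved, but not on $v$.

\begin{lemma}\label{l-loj}
There are a closed ball $B$ about $q_0$, independent of $(A_j)$, and constants $c,P>0$ such that, if $\xi(t_0)\in B$ and $|\lambda(t_0)|=1$, then
\[
\sum_{Z\in\mathcal Z}\sum_{j\le N}|h_Z^{(j)}(t_0)|+\max_{|e|\le1}\la\lambda(t_0),[X_e,[X_e,X_{v(t_0)}]](\xi(t_0))\ra\ \ge\ c\,|v(t_0)|^P .
\]
\end{lemma}

\begin{proof}
The left side is a continuous, nonnegative, semialgebraic function $G$ of $\lambda(t_0)$, the $N$-jet of $v$ at $t_0$, and the $(N+2)$-jet of the frame at $\xi(t_0)$. Where $(F_N)$ holds, Lemma \ref{l-lift} shows that $G=0$ implies $v(t_0)=0$.

In case (a), let the jet of the frame range over a closed ball of jets satisfying $(F_N)$. Choose $B$ so that the jets at its points lie in that ball. In case (b), choose $B$ so that $(F_N)$ holds on it, and regard the jet as an analytic function of the point of $B$. In either case $G$ is continuous and subanalytic on a compact subanalytic set, and it vanishes only where $v(t_0)=0$. The claim is now \L ojasiewicz's inequality \cite[Theorem 6.4]{BiM}.
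\end{proof}

Let $q=\xi(0)$, and let $Y_c(t,\cdot)$ be the pullback of $X_c$ by $P_t$. All derivatives of these fields are bounded uniformly for $|c|\le 1$. The trajectory from $q$ with control $v+w$ is $P_t(z(t))$, where $z'=Y_{w(t)}(t,z)$ and $z(0)=q$. Two steps of Picard iteration give
\begin{equation}\label{e-picard}
z(1)=q+L(w)+Q(w)+O(\|w\|_{L^1}^3),
\end{equation}
where
\[
L(w)=\int_0^1Y_{w(t)}(t,q)\,dt,\qquad Q(w)=\iint_{s<t}DY_{w(t)}(t,q)\,Y_{w(s)}(s,q)\,ds\,dt .
\]
Let $S(t)\subset\R^n$ consist of the values at $(t,q)$ of
\[
\pm Y_i,\qquad\pm[Y_i,Y_j],\qquad[\partial_tY_e,Y_e]\quad(|e|\le1).
\]
The last field is the pullback of $[X_e,[X_e,X_{v(t)}]]$, because $\partial_tY_e$ is the pullback of $[X_{v(t)},X_e]$.

\begin{lemma}\label{l-var}
Fix $R\in\mathbb N$ and $C_0>0$. Let $V\in S(t_1)$, and let $I\subset(0,1)$ be an interval of length $\rho$ within distance $C_0\rho$ of $t_1$. There are controls $w=w_\alpha\in C_c^\infty(I)$, depending continuously on $\alpha\in[0,1]$, such that
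\begin{enumerate}
\item $\|w\|_{C^m}\lesssim\alpha^{1/2}\rho^{-m-2}$ for each $m$, and $\|w\|_{L^1}\lesssim(\alpha/\rho)^{1/2}$;
\item $|\int wg|\lesssim(\alpha+\alpha^{1/2}\rho^R)\|g\|_{C^{R+1}}$ for smooth $g$;
\item $L(w)+Q(w)=\alpha V+O(\alpha\rho+\alpha^2+\alpha^{1/2}\rho^R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $V=\pm Y_i$, let $w_i$ be a bump function on $I$ with integral $\pm\alpha$, and let the other components vanish.

For the other cases fix $\psi\in C_c^\infty(0,1)$ with $\int\psi^2=1$, orthogonal to all polynomials of degree less than $R$. Write $I=(\tau,\tau+\rho)$, and for a function $g$ on $(0,1)$ put $g_I(t)=g((t-\tau)/\rho)$. We take $w=x'$, where
\[
x=\begin{cases}\alpha^{1/2}\big(\psi_I\,e_i+\tilde\psi_I\,e_j\big)&\text{if }V=\pm[Y_i,Y_j],\\[2pt](2\alpha/\rho)^{1/2}\,\psi_I\,e&\text{if }V=[\partial_tY_e,Y_e].\end{cases}
\]
Here $\tilde\psi=\mp\psi'/\int(\psi')^2$, so that $\int\psi\tilde\psi'=\pm1$. Statement (1) is clear. Since $\int wg=-\int xg'$, the vanishing moments give $|\int wg|\lesssim\alpha^{1/2}\rho^R\|g\|_{C^{R+1}}$. This proves (2) and shows $L(w)=O(\alpha^{1/2}\rho^R)$.

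In the first case, freezing the fields at time $\tau$ changes $Q$ by $O(\alpha\rho)$. Since $\iint_{s<t}x_i'(s)x_j'(t)=\int x_ix_j'$ is antisymmetric in $i,j$, we obtain
\[
Q(w)=\pm\alpha\,(DY_j\,Y_i-DY_i\,Y_j)(\tau,q)+O(\alpha\rho)=\alpha V+O(\alpha\rho).
\]
In the second case write $x=ue$, so that $\int u^2=2\alpha$. Expand $b(s,t)=DY_e(t,q)Y_e(s,q)$ to first order at $(\tau,\tau)$. The remainder contributes $O(\rho^2\|w\|_{L^1}^2)=O(\alpha\rho)$ to $Q$. The integrals of $u'(s)u'(t)$ over $\{s<t\}$ against $1$, $s-\tau$ and $t-\tau$ are $0$, $\alpha$ and $-\alpha$ respectively. Hence
\[
Q(w)=\alpha(\partial_sb-\partial_tb)(\tau,\tau)+O(\alpha\rho)=\alpha[\partial_tY_e,Y_e](\tau,q)+O(\alpha\rho).\qedhere
\]
\end{proof}

Let $B'$ be the ball concentric with $B$ of half the radius. The next proposition is the H\"older openness of the endpoint map.

\begin{proposition}\label{p-open}
For each $m\ge1$ and $(A_j)$ there are $\vartheta,\eps_0>0$ with the following property. Suppose $v$ satisfies \eqref{e-bounds}, its trajectory $\xi$ lies in $B'$, and $|q'-\xi(1)|\le\eps\le\eps_0$. Then there is $w\in C_c^\infty((0,1),\R^k)$ with $\|w\|_{C^m}\le\eps^\vartheta$ such that the trajectory from $\xi(0)$ with control $v+w$ ends at $q'$.
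\end{proposition}

\begin{proof}
\emph{Step 1: a ball of attainable directions.} Suppose that $|v(t_0)|\ge\sigma$ and $\xi(t_0)\in B$ for some $t_0\in[\frac13,\frac23]$ and $\sigma\in(0,1]$. We claim that the convex hull of the compact set $S=\bigcup_{1/4\le t\le3/4}S(t)$ contains a ball of radius $c\sigma^{P_0}$ about $0$, where $P_0=P(N+1)$.

Let $\lambda\in T_q^*M$ be a unit covector, so that $|\lambda(t_0)|\asymp1$. By Lemma \ref{l-loj} there are two possibilities. In the first, $\la\lambda,[\partial_tY_e,Y_e](t_0,q)\ra\gtrsim\sigma^P$ for some $|e|\le1$. In the second, some $h_Z$ with $Z\in\mathcal Z$ has a derivative of order at most $N$ of size $\gtrsim\sigma^P$ at $t_0$. Then, on an interval of small length $\delta$ about $t_0$, its Taylor polynomial of degree $N$ has supremum $\gtrsim\sigma^P\delta^N$, and the remainder is $O(\delta^{N+1})$. Taking $\delta$ to be a small multiple of $\sigma^P$ gives $\sup|h_Z|\gtrsim\sigma^{P_0}$. In both cases $\max_S\lambda\gtrsim\sigma^{P_0}$, and the claim follows by separation.

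\emph{Step 2: a fixed point.} Put
\[
\eta=\frac1{4(m+3)},\qquad\rho=\eps^\eta,\qquad R=\frac2\eta,\qquad\sigma=\rho^{1/(4P_0)},
\]
and suppose the hypothesis of Step 1 holds with this $\sigma$. For small $\eps$, each of the $2n$ vectors $\pm\rho^{1/2}e_i$ is a convex combination of $n+1$ elements of $S$. So there are $r=2n(n+1)$ vectors $V_\nu\in S(t_\nu)$ such that every $\zeta\in\R^n$ can be written as
\[
\zeta=\sum_\nu\alpha_\nu(\zeta)V_\nu,\qquad0\le\alpha_\nu(\zeta)\le|\zeta|\rho^{-1/2},
\]
with $\alpha_\nu$ continuous. Choose disjoint intervals $I_\nu$ of length $\rho$ within distance $2r\rho$ of $t_\nu$. Let $w(\zeta)$ be the sum of the controls given by Lemma \ref{l-var} for $V_\nu$, $I_\nu$ and $\alpha_\nu(\zeta)$.

Suppose $|\zeta|\lesssim\eps$, so that $\alpha_\nu\lesssim\eps\rho^{-1/2}$. The errors in Lemma \ref{l-var}(3) are then $O(\eps\rho^{1/2}+\eps^2\rho^{-1})$. Because the supports are disjoint, each cross term in $Q$ is a product of two integrals of the kind in Lemma \ref{l-var}(2), and is $O(\eps^2\rho^{-1})$. The cubic term in \eqref{e-picard} is $O(\eps^{3/2}\rho^{-9/4})$. All of these are $o(\eps)$, uniformly in $v$. Hence $z(1)=q+\zeta+o(\eps)$.

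We need $z(1)=P_1^{-1}(q')$, and $|P_1^{-1}(q')-q|\le C\eps$. Brouwer's theorem on the ball $|\zeta|\le2C\eps$ gives a solution. It satisfies $\|w\|_{C^m}\lesssim\eps^{1/2}\rho^{-m-3}=\eps^{1/4}$.

\emph{Step 3: slow curves.} It remains to treat the case $|v|<\sigma$ on $[\frac13,\frac23]$. Interpolating with the bound $A_{2m}$ gives $\|v\|_{C^m[1/3,2/3]}\lesssim\sigma^{1/2}$. Fix a smooth nondecreasing $\varphi\colon[0,1]\to[0,1]$ which is the identity outside $[\frac13,\frac23]$ and is constant on $[\frac25,\frac35]$. Fix $\beta\in C_c^\infty(\frac25,\frac35)$ with $\int\beta=0$ and $\beta(\frac12)=1$. Put
\[
v^\sharp=\varphi'\cdot(v\circ\varphi)+\sigma\beta e_1 .
\]
The trajectory of $v^\sharp$ follows $\xi$, pauses, and moves a short distance back and forth along $X_1$ before continuing. It therefore has the same endpoint as $\xi$ and stays in $B$. Moreover $v^\sharp-v\in C_c^\infty(0,1)$, $\|v^\sharp-v\|_{C^m}\lesssim\sigma^{1/2}$ and $|v^\sharp(\frac12)|=\sigma$.

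The control $v^\sharp$ satisfies \eqref{e-bounds} with larger constants $A_j'$ depending only on $(A_j)$. If Steps 1 and 2 are carried out for $(A_j')$ from the start, they apply to $v$ in the first case and to $v^\sharp$ in the second. Any $\vartheta<\min\{\frac14,\frac{\eta}{8P_0}\}$ then works.
\end{proof}

\begin{theorem}\label{t-whitney}
Every flexible distribution has the smooth Whitney property.
\end{theorem}

\begin{proof}
Let $\gamma$ be formally horizontal on $K$, and fix $m\ge1$. Cover $\gamma(K)$ by the interiors of finitely many balls $B'$ as above. Each sufficiently short gap $J=[a,b]$ is mapped by $\gamma$ into one of them, at a distance from its boundary that is bounded below.

Write $\gamma'=X_v(\gamma)+\beta$ as in \eqref{e-control}, and let $\xi$ be the trajectory with control $v$ and $\xi(a)=\gamma(a)$. Since $\beta$ is flat at $a$ and has bounded derivatives, $\|\xi-\gamma\|_{C^m(J)}$ is negligible. The rescaled controls $\tau\mapsto\ell v(a+\ell\tau)$ satisfy \eqref{e-bounds} with constants independent of $J$.

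Choose $R$ with $R\vartheta\ge m+2$. For short gaps, Proposition \ref{p-open} applies with $q'=\gamma(b)$ and $\eps=\ell^R$. Returning to the original time, we get $w\in C_c^\infty(a,b)$ with $\|w\|_{C^m}\le\ell^{R\vartheta-m-1}\le\ell$ such that $v+w$ steers $\gamma(a)$ to $\gamma(b)$. The trajectory of $v+w$ is a filling, because its control equals $v$ near both endpoints. It is within $O(\ell)$ of $\gamma$ in $C^m(J)$. Lemma \ref{l-glue}(b) completes the proof.
\end{proof}

\section{Generic Distributions}\label{s-generic}

We now turn to the second result, Theorem \ref{t-generic}. The space of rank $k$ distributions on $M$ carries the Whitney $C^\infty$ topology.

\begin{proposition}\label{p-generic}
If $k\ge3$, the flexible distributions contain an open and dense set. If $k=2$, so do the nondegenerate distributions.
\end{proposition}

\begin{proof}
Take $N=3n+1$. Locally $D$ has a frame $X_i=\partial_{x_i}+f_i(x,y)\cdot\partial_y$, with $(x,y)\in\R^k\times\R^{n-k}$. Let $\Sigma$ be the set of $(N+2)$-jets of $f$ at a point $q$ for which some $\Lambda_N(X,q)$ is nonzero (if $k\ge3$), or for which nondegeneracy fails at $q$ with this $N$ (if $k=2$). This set is semialgebraic. We show that its codimension exceeds $n$.

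We use Lemma \ref{l-lift}. After reparametrization some component of $v$ is identically $1$, so the relevant derivatives of $v$ involve $(k-1)N$ parameters. A covector $\lambda$ annihilating $D_q$ is determined by its $y$-component $p$, which involves at most $n$ parameters. Fix these parameters, with $p\ne0$.

The number $h_{[X_i,X_j]}^{(r)}(0)$ is the sum of terms involving derivatives of $f$ of order at most $r$ and of
\begin{equation}\label{e-top}
p\cdot\big(D^{r+1}f_j(u,\dots,u,X_i)-D^{r+1}f_i(u,\dots,u,X_j)\big),\qquad u=\xi'(0),
\end{equation}
with the vectors evaluated at $q$. Identify $D_q$ with $\R^k$, and let $\alpha=\sum\alpha_i\,dx_i$, where $\alpha_i$ is the degree $r+1$ Taylor term of $p\cdot f_i$ restricted to $D_q$. Then \eqref{e-top} is $r!$ times the $(i,j)$ entry of $d\alpha$ at the point $u$. When the lower order derivatives of $f$ are fixed, $\alpha$ is still an arbitrary homogeneous $1$-form of degree $r+1$. Every $2$-form occurs as $d\alpha(u)$: in linear coordinates with $u=e_1$, use the forms $x_1^rx_i\,dx_j$ with $i<j$.

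Solving order by order, we see that the equations $h_{[X_i,X_j]}^{(r)}(0)=0$, for $i<j$ and $r\le N$, define a set of jets of codimension $(N+1)\binom k2$. If $k\ge3$, letting the parameters vary gives
\[
\operatorname{codim}\Sigma\ge(N+1)\tbinom k2-(k-1)N-n\ge N-n>n .
\]

Let $k=2$. Two independent covectors in $\Lambda_N$ have independent $y$-components. They impose $2(N+1)$ independent equations and involve at most $N+2n$ parameters in all. So condition (1) fails in codimension at least $N-2n>n$.

For condition (2), suppose that $v_1\equiv1$; the case $v_2\equiv1$ is symmetric. Consider the equations $h_{[X_1,X_2]}^{(r)}(0)=0$ and $h_{[X_2,[X_1,X_2]]}^{(r)}(0)=0$ for $r\le N$. Write $d\alpha=\kappa\,dx_1\wedge dx_2$, where $\alpha$ now has degree $s$. The equations of order $s$ in $f$ have leading terms $\partial_u^{s-1}\kappa$ and $\partial_u^{s-2}\partial_2\kappa$. These are independent, because $\kappa$ is an arbitrary homogeneous polynomial of degree $s-1$ and $u,e_2$ are independent. Again there are $2(N+1)$ independent equations, so (2) fails in codimension at least $N-n>n$.

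The closure of $\Sigma$ is semialgebraic of the same dimension, so it is a finite union of manifolds of codimension greater than $n$. Cover the Grassmann bundle of $M$ by a locally finite family of compact sets, each lying in a chart of the above form. The parts of $\overline\Sigma$ over these sets form a closed subset of the jet bundle. The distributions whose jets avoid it form an open set, which is dense by Thom's transversality theorem. For $k\ge3$ they satisfy Definition \ref{d-flex}(a), and for $k=2$ they are nondegenerate.
\end{proof}

\begin{proposition}\label{p-obstruction}
Let $X\in\D^1$ with $X(q)\ne0$, and let $\xi$ be its integral curve through $q$. Suppose that the transport $\lambda(t)$ of $\lambda\in T_q^*M$ by the flow of $X$ annihilates $\D^2$ for all small $t$. Suppose also that the Legendre form of $\lambda$ is positive definite on a complement of $X(q)$ in $D_q$. Then $D$ does not have the smooth Whitney property.
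\end{proposition}

\begin{proof}
Choose coordinates $(t,z)$, with $z=(x,y)\in\R^{k-1}\times\R^{n-k}$, in which $\xi(t)=(t,0)$ and $D$ is spanned by $\partial_t$ and the $\partial_{x_i}$ along this axis. Normalize $X$ so that $dt(X)=1$. The annihilator of $D$ is spanned by forms $\theta^j=dy_j+O(|z|)\,dt+O(|z|)\,dx$.

Let $\theta$ be a $1$-form which annihilates $D$ and equals $\lambda(t)$ on the axis. On the axis, $d\theta$ vanishes on $D\times D$, and $\iota_Xd\theta=\mathcal L_X\theta=0$. So there $d\theta=\sum\beta_j\wedge\theta^j$ with $\beta_j(\partial_t)=0$. Subtracting $\sum g_j\theta^j$ from $\theta$, where $g_j$ is linear in $z$ and $dg_j=\beta_j$ on the axis, we may assume $d\theta=0$ on the axis. Put $\phi(t,z)=\int_0^1\theta_{(t,sz)}(0,z)\,ds$. The homotopy formula gives $\theta-d\phi=O(|z|^2)$. Hence there are symmetric bilinear forms $S_t$ with
\begin{equation}\label{e-theta}
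\theta=d\phi-S_t(z,z)\,dt+O(|z|^3)\,dt+O(|z|^2)\,dz .
\end{equation}

Let $Y\in\D^1$ equal $c\cdot\partial_x+c_0\partial_t$ on the axis. By \eqref{e-theta}, $\theta([Y,X])=-d\theta(Y,X)=2S_t(z,c)+O(|z|^2)$. As $\theta(Y)=0$ and $d\theta=0$ on the axis, there we have
\[
\theta([Y,[Y,X]])=Y\big(\theta([Y,X])\big)=2S_t(c,c).
\]
So $S_t$ is positive definite in the $x$ variables for small $t$.

Now let $(t,z(t))$, $t\in[a,b]$, be a $C^1$ horizontal curve with $z(a)=0$ and $|z'|\le\delta$. Then $|y'|\lesssim|z|$, so $\|y\|_{L^2}\lesssim(b-a)\|x\|_{L^2}$ by Gronwall's inequality. If $\delta$, $|a|$ and $|b|$ are small, integrating \eqref{e-theta} gives
\begin{equation}\label{e-barrier}
\phi(b,z(b))=\int_a^bS_t(z,z)\,dt+O(\delta)\|z\|_{L^2}^2\ge0 .
\end{equation}

Choose a vector $e$ in the $y$ directions with $\la\lambda,e\ra>0$, and put $t_j=2^{-j}$. Let $\xi_j$ be the integral curve of $X$ passing through $(t_j,-\exp(-1/t_j)\,e)$ at time $t_j$. Near $t=0$, every $C^m$ norm of $\xi_j-\xi$ is $O(\exp(-1/t_j))$. Take $\psi\in C_c^\infty(-\frac14,\frac14)$ equal to $1$ near $0$ and take $j_0$ large. The curve
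\[
\gamma(t)=\xi(t)+\sum_{j\ge j_0,\ j\text{ odd}}\psi\Big(\frac{t-t_j}{t_j}\Big)\big(\xi_j(t)-\xi(t)\big)
\]
is smooth near $0$, and we continue it smoothly to $\R$. It is formally horizontal on $K=\{0\}\cup\{t_j:j\ge j_0\}$.

A horizontal extension would have velocity $\partial_t$ at time $0$, so near $0$ it would be a graph over $t$ with slope at most $\delta$. For large odd $j$ it would join $\gamma(t_{j+1})$, which lies on the axis, to $\gamma(t_j)$, where $\phi<0$. This contradicts \eqref{e-barrier}.
\end{proof}

\begin{theorem}\label{t-generic}
Let $M$ be a connected $n$-manifold.
\begin{enumerate}
\item If $3\le k<n$, the distributions of rank $k$ with the smooth Whitney property contain an open and dense set.
\item If $n\ge4$, no bracket generating distribution of rank two has the smooth Whitney property.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Proposition \ref{p-generic} and Theorem \ref{t-whitney}.

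For (2), take an open set on which $\D^2$ has constant rank, necessarily at most $3$. If $\D^3=\D^2$ there, then $\D^2$ contains all brackets, which is impossible for $n\ge4$. So at some point there is a covector $\lambda$ annihilating $\D^2$ and a section $Y$ with $\la\lambda,[Y,[X_1,X_2]]\ra\ne0$, where $X_1,X_2$ is a frame. In adapted coordinates with $Y=\partial_x$ this says $pf_x=0$ and $pf_{xx}\ne0$. After changing the sign of $p$ if necessary, Proposition \ref{p-obstruction} applies to the extremal \eqref{e-extremal} with these initial data.
\end{proof}

\begin{remark}
When $(k,n)=(2,3)$ both behaviors occur. Contact structures are flexible, while Proposition \ref{p-obstruction} applies to the Martinet distribution $dy=x^2\,dt$.
\end{remark}

\section{Smooth Lusin Approximation}\label{s-lusin}

Here we deduce the third result, Theorem \ref{t-lusin}. Let $I$ be a compact interval.

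\begin{definition}
A horizontal curve $\Gamma\colon I\to M$ has the \emph{smooth Lusin property} if, for each $\eps>0$, some smooth horizontal curve agrees with $\Gamma$ outside a set of measure less than $\eps$.

In a chart, $\Gamma$ is \emph{approximately differentiable of order $m$} at $t$ if there is a polynomial $P$ such that $|\Gamma(s)-P(s)|/|s-t|^m$ has approximate limit $0$ as $s\to t$. If the ordinary limit is $0$, we say that $\Gamma$ has a \emph{Taylor expansion of order $m$} at $t$.
\end{definition}

Liu and Tai \cite{LT} proved that a measurable function which is approximately differentiable of order $m$ almost everywhere agrees with a $C^m$ function outside a set of arbitrarily small measure.

\begin{lemma}\label{l-field}
Suppose that the horizontal curve $\Gamma$ takes values in a chart diffeomorphic to $\R^n$ and is approximately differentiable of every order almost everywhere. For each $\eps>0$ there are a compact $K\subset I$ with $|I\setminus K|<\eps$ and a smooth curve $\gamma$ which equals $\Gamma$ on $K$ and is formally horizontal on $K$.
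\end{lemma}

\begin{proof}
Choose $g_m\in C^m$ agreeing with $\Gamma$ outside a set of measure less than $2^{-m-1}\eps$, for $m\ge1$. Let $E$ be the set where all of them agree with $\Gamma$. At a density point of $E$, any two of the $g_m$ have the same derivatives of all orders that both possess. On a compact set $K_1$ of such points, these derivatives therefore form a Whitney field of class $C^\infty$. Let $\gamma$ be a smooth extension \cite{W}.

Almost everywhere on $K_1$ we have $\gamma'=\Gamma'\in D$. So if $\theta$ annihilates $D$, the smooth function $\theta(\gamma')$ is flat at every density point of $K_1$. Let $K$ be a large compact set of such points.
\end{proof}

By Lemma \ref{l-glue}(a), the smooth Lusin property can be checked piece by piece. It suffices to find finitely many compact sets with disjoint convex hulls, which nearly fill $I$, and on each of which $\Gamma$ agrees with some smooth horizontal curve.

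\begin{theorem}\label{t-lusin}
Let $D$ be flexible; for example, let $D$ have step two, or be generic of rank at least three. A horizontal curve has the smooth Lusin property if and only if it is approximately differentiable of every order at almost every point.
\end{theorem}

\begin{proof}
If $\Gamma$ agrees with a smooth curve on a measurable set, it is approximately differentiable of every order at the density points of that set. This proves necessity. For sufficiency, choose finitely many disjoint compact intervals which nearly fill $I$ and are mapped into charts. On each one apply Lemma \ref{l-field} and then Theorem \ref{t-whitney}.
\end{proof}

\section{Smooth Lusin Approximation in Rank Two}\label{s-rank2}

This last section is devoted to Theorem \ref{t-rank2}. Near an extremal, the endpoints that can be reached lie on one side of a hypersurface. The curve being approximated shows that the required endpoint is on the correct side. We must also show that it is far enough from the hypersurface to leave room for matching the jets.

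We work in adapted coordinates, with $f$ cut off so that its derivatives are bounded, and put $d=n-2$. Let $\gamma(t)=(t,x_0(t),y_0(t))$ be smooth and formally horizontal on a compact set $K$. For $a\in K$, let $V_a$ be the space of values $p(a)$ of those solutions of the adjoint equation along $\gamma$ for which $pf_x$ is flat at $a$. The set $\{(a,p):a\in K,\ p\in V_a\}$ is closed.

\begin{proposition}\label{p-rank2}
Let $D$ be bracket generating. Suppose there is a $C^1$ horizontal graph $(t,x(t),y(t))$ over the convex hull of $K$ which equals $\gamma$ on $K$ and satisfies
\begin{equation}\label{e-flatx}
|x(t)-x_0(t)|\le C_R\dist(t,K)^R\quad\text{for every }R.
\end{equation}
Suppose also that one of the following holds:
\begin{enumerate}
\item[(i)] $V_a=0$ for all $a\in K$;
\item[(ii)] for all $a\in K$, $V_a$ is spanned by a unit vector $p_a$ with $p_af_{xx}(\gamma(a))>0$.
\end{enumerate}
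Then $(\gamma,K)$ has a horizontal extension.
\end{proposition}

\begin{proof}
Fix $m\ge1$ and a short gap $J=[a,b]$. For $u\in C(J)$, solve $y_u'=f(t,u,y_u)$ with $y_u(a)=y_0(a)$, and put $E(u)=y_u(b)$. In particular $E(x)=y_0(b)$. By Lemma \ref{l-glue}(b), it suffices to find a smooth $\tilde x$ on $J$ which has the jets of $x_0$ at $a$ and $b$, satisfies $E(\tilde x)=y_0(b)$, and has $\|\tilde x-x_0\|_{C^m(J)}\to0$ as $\ell\to0$. Norms $\|\cdot\|_1$ and $\|\cdot\|_2$ are those of $L^1(J)$ and $L^2(J)$.

\emph{Step 1: linear estimates.} We have $|y_{u+h}-y_u|\lesssim\|h\|_1$ and
\begin{equation}\label{e-first}
E(u+h)=E(u)+\int_JG_uh+O(\|h\|_2^2).
\end{equation}
Here $G_u\colon J\to\R^d$ is characterized by $p(b)G_u(t)=p(t)f_x(t,u,y_u)$ for all solutions $p$ of the adjoint equation along $(t,u,y_u)$.

In case (ii), the closedness noted above and the sign condition show that $a\mapsto p_a$ is continuous. Thus $p_af_{xx}\ge c>0$ on $K$. In both cases the set of pairs $(a,p(a))$, with $p(a)$ a unit vector orthogonal to $V_a$, is compact. So there is $N_0$ such that, for each such pair, some derivative of $pf_x$ at $a$ of order at most $N_0$ has size $\gtrsim1$. Let $J'$ be the middle third of $J$. Taylor's formula gives
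\begin{equation}\label{e-obs}
\|pf_x\|_{L^2(J')}\gtrsim\ell^{N_0+1/2}|p(a)|\qquad\text{if }p(a)\perp V_a .
\end{equation}
This remains true along $(t,u,y_u)$ whenever $\|u-x_0\|_{C^0(J)}$ is negligible.

Let $\omega$ be a fixed nonnegative bump function rescaled to $J$, equal to $1$ on $J'$ and supported in the middle half of $J$. In case (i), \eqref{e-obs} shows that $W=\int\omega\,G_{x_0}G_{x_0}^T$ has inverse of norm $O(\ell^{-2N_0-1})$. Thus $\mathcal R\zeta=\omega\,G_{x_0}^TW^{-1}\zeta$ satisfies
\begin{equation}\label{e-right}
\int_JG_{x_0}\,\mathcal R\zeta=\zeta,\qquad\|\mathcal R\zeta\|_{C^m}\lesssim\ell^{-2N_0-1-m}|\zeta| .
\end{equation}
The vector $\Delta=y_0(b)-E(x_0)$ is negligible. By \eqref{e-first} and Brouwer's theorem, there is $\zeta$ with $|\zeta|\le2|\Delta|$ and $E(x_0+\mathcal R\zeta)=y_0(b)$. This settles case (i). From now on assume (ii).

\emph{Step 2: a reference extremal.} For small $\nu\perp p_a$, let $(u_\nu,y_\nu,p_\nu)$ solve \eqref{e-extremal} with $y_\nu(a)=y_0(a)$ and $p_\nu(a)=p_a+\nu$. We write $(\bar u,\bar y,\bar p)$ for the solution with $\nu=0$. By compactness these solutions are smooth in $(t,\nu)$, with bounds independent of $a$. Since $p_a\in V_a$, the curve $\gamma$ and its adjoint solution satisfy \eqref{e-extremal} up to an error flat at $a$. Hence $\bar u-x_0$ is flat at $a$, and all its $C^j(J)$ norms are negligible.

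Let dots denote derivatives at $0$ in the direction $\nu$. Differentiating \eqref{e-extremal} and the identity $pf_x=0$ gives
\begin{gather*}
\dot pf_x=-\bar pf_{xx}\dot u-\bar pf_{xy}\dot y,\qquad(\bar p\,\dot y)'=0,\\
(\dot p\,\dot y)'=-\bar pf_{xx}\dot u^2-2\bar pf_{xy}\dot y\,\dot u-\bar pf_{yy}(\dot y,\dot y).
\end{gather*}
As $\dot y(a)=0$ and $|\dot y|\lesssim\|\dot u\|_1\le\ell^{1/2}\|\dot u\|_2$, we obtain $\bar p(b)\dot y(b)=0$ and $-\dot p(b)\dot y(b)\gtrsim\|\dot u\|_2^2$.

Let $\tilde p$ solve the adjoint equation along $(t,\bar u,\bar y)$ with $\tilde p(a)=\nu$. Then $|\dot p-\tilde p|\lesssim\|\dot u\|_1$, so the first identity above gives $\|\tilde pf_x\|_2\lesssim\|\dot u\|_2$. By \eqref{e-obs} and $|\dot p(b)|\lesssim|\nu|$, it follows that $|\dot y(b)|\gtrsim\ell^{2N_0+1}|\nu|$.

Let $\pi$ be the orthogonal projection onto $\ker\bar p(b)$. The map $\nu\mapsto\pi E(u_\nu)$ acts between spaces of dimension $d-1$ and has bounded second derivatives. We have just shown that its differential at $0$ has inverse of norm $O(\ell^{-2N_0-1})$. Since $y_0(b)-E(\bar u)$ is negligible, the inverse function theorem gives a negligible $\nu$ with $\pi(y_0(b)-E(u_\nu))=0$. (If $d=1$, take $\nu=0$.) Put
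\[
u=u_\nu,\qquad p=p_\nu,\qquad\Delta=y_0(b)-E(u),\qquad e=\|x-u\|_2 .
\]
All $C^j(J)$ norms of $g=u-x_0$ are negligible. By \eqref{e-flatx}, so are $\|x-u\|_{C^0}$ and $e$. If $e=0$, then $x=u$ is smooth on $J$ and we may take $\tilde x=x$. Assume $e>0$.

Since $p$ solves the adjoint equation and $pf_x=0$, Taylor's formula gives
\[
p(b)\big(E(u+h)-E(u)\big)=\frac12\int_Jpf_{xx}h^2+O\big((\|h\|_{C^0}+\ell)\|h\|_2^2\big).
\]
So when $\ell$ and $\|h\|_{C^0}$ are small,
\begin{equation}\label{e-second}
p(b)\big(E(u+h)-E(u)\big)\asymp\|h\|_2^2 .
\end{equation}
Take $h=x-u$. Since $\Delta$ is parallel to $\bar p(b)^T$ and $p(b)$ is close to $\bar p(b)$, we get
\begin{equation}\label{e-delta}
p(b)\Delta\asymp e^2,\qquad|\Delta|\lesssim e^2 .
\end{equation}

\emph{Step 3: matching the jets.} Put $\mu=e^{1/(6m+2)}$. This is negligible, so we may assume $\mu<\ell/4$. Take $R=6m+2$, so that $\mu^R=e$. By \eqref{e-flatx},
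\[
\|g\|_{L^2(a,a+\mu)}\le e+\|x-x_0\|_{L^2(a,a+\mu)}\lesssim e .
\]
Since $g^{(R)}$ is bounded, interpolation on $[a,a+\mu]$ gives
\[
|g^{(j)}|\lesssim\mu^{-j-1/2}e+\mu^{R-j}\lesssim e\mu^{-j-1/2}\qquad(0\le j\le m).
\]
The same holds on $[b-\mu,b]$. Let $\psi\in C_c^\infty(-1,1)$ equal $1$ near $0$, and set
\[
r(t)=-\Big(\psi\Big(\frac{t-a}{\mu^3}\Big)+\psi\Big(\frac{b-t}{\mu^3}\Big)\Big)g(t).
\]
Then $u+r=x_0$ near $a$ and $b$, and
\begin{equation}\label{e-r}
\|r\|_2\lesssim e\mu,\qquad\|r\|_{C^m}\lesssim e\mu^{-3m-1/2}\le e^{1/2}.
\end{equation}

\emph{Step 4: matching the endpoint.} The function $G_u$ takes values in $H=\ker p(b)$. An adjoint solution whose value at $b$ is a unit vector orthogonal to $p(b)$ differs by a multiple of $p$ from one whose value at $a$ is orthogonal to $p_a$ and of size $\gtrsim1$. Since $pf_x=0$, estimate \eqref{e-obs} applies to it. As in Step 1 we obtain a linear map $\mathcal R\colon H\to C_c^\infty(a,b)$ satisfying \eqref{e-right} with $G_u$ in place of $G_{x_0}$.

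Rescale to $J$ a fixed $(d+1)$-dimensional subspace of $C_c^\infty(0,1)$. It contains a function $\varphi$ with $\int G_u\varphi=0$ and $\|\varphi\|_2=1$, and then $\|\varphi\|_{C^m}\lesssim\ell^{-m-1/2}$. Consider
\[
h=r+s\varphi+\mathcal R\zeta,\qquad0\le s\le Ae,\quad\zeta\in\mathcal Q,
\]
where $A$ is a large constant and $\mathcal Q\subset H$ is a cube centered at $0$ of side $e\mu^{1/2}$. Because $\mu$ is negligible, \eqref{e-right} and \eqref{e-r} give $\|r+\mathcal R\zeta\|_2=o(e)$, and $\|h\|_{C^m}$ is negligible.

Put $F(s,\zeta)=E(u+h)-y_0(b)=E(u+h)-E(u)-\Delta$. By \eqref{e-first}, \eqref{e-delta} and \eqref{e-r}, the orthogonal projection of $F$ onto $H$ is $\zeta+O(e\mu)$. So each of its coordinates has opposite signs on the corresponding opposite faces of $\mathcal Q$. By \eqref{e-second} and \eqref{e-delta}, $p(b)F<0$ when $s=0$, and $p(b)F>0$ when $s=Ae$, provided $A$ is large enough. The Poincar\'e--Miranda theorem yields a zero of $F$. The corresponding function $\tilde x=u+h$ has all the required properties.
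\end{proof}

\begin{theorem}\label{t-rank2}
Let $D$ be a nondegenerate distribution of rank two; for example, let $D$ be generic, or have step at most three. Let $\Gamma\colon I\to M$ be a $C^1$ horizontal curve with Taylor expansions of every order at almost every point. Then $\Gamma$ has the smooth Lusin property.
\end{theorem}

\begin{proof}
As in Section \ref{s-lusin}, we may work in a chart, discard sets of small measure, and divide what remains into finitely many compact pieces with disjoint convex hulls. Take $K$ and $\gamma$ from Lemma \ref{l-field}. At almost every $t\in K$, the expansions of $\Gamma$ coincide with the Taylor polynomials of $\gamma$. For each $R$, the closed sets
\[
\{t\in K:|\Gamma(s)-\gamma(s)|\le C|s-t|^R\text{ for all }s\in I\}
\]
therefore increase to almost all of $K$ as $C\to\infty$. After shrinking $K$ we have
\begin{equation}\label{e-close}
|\Gamma(s)-\gamma(s)|\le C_R\dist(s,K)^R\quad\text{for every }R.
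\end{equation}
This estimate survives the later reductions, since it holds at each point of $K$ separately. We may assume that $\Gamma'$ vanishes either everywhere or nowhere on $K$.

\emph{Case 1: $\Gamma'=0$ on $K$.} Passing to density points, we may assume that $\gamma'$ is flat on $K$. Then $\gamma-\gamma(a)$ is negligible in every $C^m(J)$. Since $D$ is bracket generating, there is an integer $s$ such that two points of a compact set at small distance $\delta$ are joined by a bounded number of integral arcs of the frame, each of duration $O(\delta^{1/s})$. This is the commutator construction in the proof of the Chow--Rashevskii theorem \cite[Chapter 1]{Jean}. Apply it to $\gamma(a)$ and $\gamma(b)$, and traverse the arcs on equal subintervals of $J$ using rescaled bump functions as controls. The result is a filling whose distance from $\gamma$ in each $C^m(J)$ is negligible. Lemma \ref{l-glue}(b) applies.

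\emph{Case 2: $\Gamma'\ne0$ on $K$.} After subdividing, we may use adapted coordinates with $\partial_x$ transverse to $\Gamma'$. We may also assume that the $t$ components of $\Gamma$ and $\gamma$ have nonvanishing derivatives on the convex hull of $K$. Both curves are then graphs over $t$, and \eqref{e-close} gives \eqref{e-flatx}. If we extend the graph of $\gamma$, composing the extension with the smooth $t$ component of $\gamma$ restores the original parametrization on $K$. So we may assume that we are in the setting of Proposition \ref{p-rank2}, apart from conditions (i) and (ii).

By Section \ref{s-adapted} and nondegeneracy, $\dim V_a\le1$ for all $a\in K$. Let $K^*$ be the set of $a\in K$ at which $V_a$ is spanned by a unit vector $p_a$ with $p_af_{xx}=0$. We claim that every point of $K^*$ is isolated in $K^*$.

Suppose that $a_j\to a$ in $K^*$ with $a_j\ne a$. Let $p$ be the adjoint solution along $\gamma$ with $p(a)=p_a$, and write $p_{a_j}=s_jp(a_j)+\nu_j$ with $\nu_j\perp p(a_j)$. Let $\nu_j(t)$ be the adjoint solution with value $\nu_j$ at $a_j$. Since $V_a$ is the line through $p_a$, continuity gives $N_0$ such that, for large $j$, some derivative of $\nu_j(t)f_x$ at $a_j$ of order at most $N_0$ has size $\gtrsim|\nu_j|$. On the other hand, $\nu_j(t)f_x+s_jp(t)f_x$ is flat at $a_j$, and $pf_x$ is flat at $a$. Hence $\nu_j=O(|a_j-a|^R)$ for every $R$, and $|s_j|\to1$.

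Since $p_{a_j}f_{xx}=0$ at $a_j$, the smooth function $pf_{xx}$ is $O(|a_j-a|^R)$ at $a_j$ for every $R$. It is therefore flat at $a$. The derivative of $pf_x$ and the function $pf_{xx}$ together account for both brackets of length three, by \eqref{e-ham}. So, along the horizontal graph with the same jet as $\gamma$ at $a$, the function $h_Z$ is flat at $a$ for every $Z\in\D^3$. By Lemma \ref{l-lift} this contradicts condition (2) of nondegeneracy. The claim is proved.

Thus $K^*$ is countable. Up to a set of small measure, $K$ is a finite union of compact pieces with disjoint convex hulls, each satisfying (i) or (ii). Proposition \ref{p-rank2} applies to each piece, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} A. Agrachev and J.-P. Gauthier, On the subanalyticity of Carnot--Caratheodory distances, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 18 (2001), 359--382.

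\bibitem{AS} A. Agrachev and A. Sarychev, Abnormal sub-Riemannian geodesics: Morse index and rigidity, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 13 (1996), 635--690.

\bibitem{BM} K. Beauchard and F. Marbach, Quadratic obstructions to small-time local controllability for scalar-input systems, \emph{J. Differential Equations} 264 (2018), 3704--3774.

\bibitem{BiM} E. Bierstone and P. Milman, Semianalytic and subanalytic sets, \emph{Publ. Math. IH\'ES} 67 (1988), 5--42.

\bibitem{BH} R. Bryant and L. Hsu, Rigidity of integral curves of rank 2 distributions, \emph{Invent. Math.} 114 (1993), 435--461.

\bibitem{CPS} M. Capolli, A. Pinamonti and G. Speight, A $C^m$ Lusin approximation theorem for horizontal curves in the Heisenberg group, arXiv:1908.07624.

\bibitem{CJT} Y. Chitour, F. Jean and E. Tr\'elat, Genericity results for singular curves, \emph{J. Differential Geom.} 73 (2006), 45--73.

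\bibitem{Jean} F. Jean, \emph{Control of Nonholonomic Systems: from Sub-Riemannian Geometry to Motion Planning}, Springer, 2014.

\bibitem{JS} N. Juillet and M. Sigalotti, Pliability, or the Whitney extension theorem for curves in Carnot groups, \emph{Anal. PDE} 10 (2017), 1637--1661.

\bibitem{LT} F.-C. Liu and W.-S. Tai, Approximate Taylor polynomials and differentiation of functions, \emph{Topol. Methods Nonlinear Anal.} 3 (1994), 189--196.

\bibitem{LS} W. Liu and H. Sussmann, Shortest paths for sub-Riemannian metrics on rank-two distributions, \emph{Mem. Amer. Math. Soc.} 118 (1995), no. 564.

\bibitem{PSZ1} A. Pinamonti, G. Speight and S. Zimmerman, A $C^m$ Whitney extension theorem for horizontal curves in the Heisenberg group, \emph{Trans. Amer. Math. Soc.} 371 (2019), 8971--8992.

\bibitem{PSZ2} A. Pinamonti, G. Speight and S. Zimmerman, Higher order Whitney extension and Lusin approximation for horizontal curves in the Heisenberg group, arXiv:2310.06953.

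\bibitem{SS} L. Sacchelli and M. Sigalotti, On the Whitney extension property for continuously differentiable horizontal curves in sub-Riemannian manifolds, arXiv:1708.02795.

\bibitem{Sh} H. Shibahara, The $C^m$ Whitney extension theorem for horizontal curves in free step 2 Carnot groups, preprint, 2023.

\bibitem{Sp} G. Speight, Lusin approximation and horizontal curves in Carnot groups, \emph{Rev. Mat. Iberoam.} 32 (2016), 1423--1444.

\bibitem{SZ1} G. Speight and S. Zimmerman, A $C^{m,\omega}$ Whitney extension theorem for horizontal curves in the Heisenberg group, \emph{J. Geom. Anal.} 33 (2023).

\bibitem{SZ2} G. Speight and S. Zimmerman, A Lipschitz curve in a Carnot group that is purely unrectifiable by smooth horizontal curves, arXiv:2604.16618.

\bibitem{Su} H. Sussmann, A general theorem on local controllability, \emph{SIAM J. Control Optim.} 25 (1987), 158--194.

\bibitem{W} H. Whitney, Analytic extensions of differentiable functions defined in closed sets, \emph{Trans. Amer. Math. Soc.} 36 (1934), 63--89.

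\bibitem{Z} S. Zimmerman, The Whitney extension theorem for $C^1$, horizontal curves in the Heisenberg group, \emph{J. Geom. Anal.} 28 (2018), 61--83.

\end{thebibliography}

\end{document}
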